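\documentclass[12pt]{amsart}
\usepackage[hmargin=2.8cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Star}{\mathcal{S}}
\newcommand{\dcp}{\mathscr{D}_{\mathcal{G}}}
\newcommand{\Nb}{\overline{N}}
\newcommand{\eps}{\varepsilon}

\title[Higher eigenvalues and the doubly connected part]{Sharp bounds on the higher eigenvalues of a quantum graph in terms of its doubly connected part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
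Berkolaiko, Kennedy, Kurasov and Mugnolo showed that a symmetric dumbbell minimises the spectral gap among compact metric graphs of total length $L$ whose doubly connected part has length $V$. We extend their theorem to every eigenvalue. If $V\le r_*L$, where $r_*=0.4956\ldots$, then the $k$-th eigenvalue is minimised by a star of $k$ equal tadpoles, and for $0<V<r_*L$ we find all minimisers. For each $k\ge3$ this statement fails when $V$ is close to $L$.

The theorem follows from a family of inequalities with optimal constants, valid for all graphs and all $k\geq 2$. One of them says that every doubly connected graph satisfies $\lambda_k\ge 4\pi^2k^2/(9L^2)$. This improves Friedlander's bound by the factor $16/9$, which is best possible.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic problem in the spectral geometry of metric graphs is to bound the eigenvalues $0=\lambda_1<\lambda_2\le\lambda_3\le\ldots$ of the Laplacian with natural vertex conditions by quantities that can be read off the graph; see \cite{Ke24} for a survey. If only the total length $L$ is known, the sharp lower bound is Friedlander's inequality \cite{Fr}
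\begin{equation}\label{eq:fried}
\lambda_k\ge \frac{\pi^2k^2}{4L^2},\qquad k\ge2,
\end{equation}
whose case $k=2$ goes back to Nicaise \cite{Ni}. The minimiser is the equilateral $k$-star. Every edge of a star is a bridge, so one expects a better bound for graphs with few bridges.

For $k=2$ this is well understood. Band and L\'evy \cite{BL} proved that $\lambda_2\ge4\pi^2/L^2$ if there are no bridges, extending a result of Kurasov and Naboko \cite{KN} on Eulerian graphs. Berkolaiko, Kennedy, Kurasov and Mugnolo then interpolated between the two bounds. By their main result \cite[Theorem~6.3]{BKKM19}, if the edges which are not bridges have total length $V$, then $\lambda_2$ is at least the spectral gap of the dumbbell of length $L$ with two loops of length $V/2$. They also gave a complementary bound in terms of a single doubly connected component \cite[Theorem~6.5]{BKKM19}, which we do not pursue.

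For $k\ge3$, the known improvements of \eqref{eq:fried} use other data. For a graph other than a loop, with $p$ leaves and first Betti number $b_1$, it is shown in \cite{BKKM17} that
\begin{equation}\label{eq:betti}
\lambda_k\ge\Big(k-\frac{p+b_1}{2}\Big)^2\frac{\pi^2}{L^2}\qquad\text{for }k\ge p+b_1;
\end{equation}
see \cite{Se} on its sharpness. Other lower bounds involve the diameter \cite{Ke20} or coverings by subgraphs \cite{MP}. We know of no improvement of \eqref{eq:fried} for $k\ge3$ in terms of $L$ and $V$, even when $V=L$.

Here we extend the dumbbell theorem to all $k$. Let $\Star_k(L,V)$ consist of $k$ tadpoles, each with a loop of length $V/k$ and a tail of length $(L-V)/k$, glued at the free ends of their tails. For $k=2$ this is the dumbbell, and for $V=0$ it is Friedlander's star. There are explicit constants $r_*=0.4956\ldots$ and $w_*=1.490\ldots$ such that, for every graph $\G$ and every $k\ge2$,
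\begin{align}
\lambda_k(\G)&\ge\lambda_k(\Star_k(L,V)) &&\text{if } V\le r_*L,\label{eq:intro1}\\
\lambda_k(\G)&\ge\frac{4\pi^2k^2}{9\,\big(w_*(L-V)+V\big)^2} &&\text{if } V\ge r_*L.\label{eq:intro2}
\end{align}
The two bounds agree at $V=r_*L$, and they are strictly stronger than \eqref{eq:fried} unless $\G$ is a tree. For $k=2$ our proof gives \eqref{eq:intro1} for all $V$, and so recovers \cite[Theorem~6.3]{BKKM19}, now with the cases of equality. For $V=L$ we obtain
\begin{equation}\label{eq:intro3}
\lambda_k(\G)\ge\frac{4\pi^2k^2}{9L^2},
\end{equation}
with equality for the third eigenvalue of a loop. Inequality \eqref{eq:betti} is better than \eqref{eq:intro3} when $k>3b_1/2$, but \eqref{eq:intro3} holds uniformly in the number of cycles.

All these bounds come from Theorem~\ref{thm:weighted}, which determines, for each $w\ge1$, the best constant $c$ in the inequality $\sqrt{\lambda_k}\,(w(L-V)+V)\ge ck$. Some restriction on $V$ in \eqref{eq:intro1} is necessary for every $k\ge3$ (Remark~\ref{rem:fail}). We do not claim that $r_*$ is the largest possible threshold. For $V>r_*L$ and $k\geq3$ we determine the minimum of $\lambda_k$ only in the case $V=L$, $k=3$.

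The usual methods do not reach these results. An eigenfunction of $\lambda_k$ may have far fewer than $k$ nodal domains. Friedlander avoids this problem by cutting the graph to a tree, but this discards the cycles from which we want to profit. We instead remove edges one at a time while keeping the graph doubly connected. Each removed edge leaves attractive $\delta$-potentials at its endpoints, and a piecewise linear cost function keeps account of them.

Several ingredients are borrowed. Lemma~\ref{lem:arm} is a weighted form of the level set method of \cite{Fr,BL,BKKM17}, and its extremal graphs are essentially the Dirichlet tadpoles in the proof of \cite[Theorem~6.3]{BKKM19}. Cutting at a median point is in the spirit of \cite{Fr}, and cutting along a function to produce $\delta$-potentials is used in \cite{BKKM19}. Pr\"ufer angles and the uncrossing of edge cuts are classical. The cost function and the reduction built on it appear to be new.

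Section~\ref{sec:prelim} fixes notation and describes the extremal graphs. The surgery operations are stated in Section~\ref{sec:tools} and justified in Section~\ref{sec:proofs}. In Section~\ref{sec:blocks} we treat doubly connected graphs and subgraphs with a Dirichlet boundary. These are combined in Section~\ref{sec:main} to prove the main theorems.

\section{Preliminaries and notation}\label{sec:prelim}

All metric graphs are compact and connected. Loops and multiple edges are allowed, and vertices of degree two are inserted or suppressed as convenient. Functions are real-valued. We write $\lambda_k(\G)$ for the eigenvalues of the form $\int_\G f'^2$ on $H^1(\G)$, counted with multiplicity; see \cite{BK} for background. If $\Omega\subsetneq\G$ is non-empty, open and connected, then $\lambda_1^D(\Omega)$ is the minimum of the Rayleigh quotient over functions vanishing outside $\Omega$. The minimiser, or ground state, may be taken positive in $\Omega$.

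A \emph{bridge} is an edge that lies on no cycle. The union of the other edges is the \emph{doubly connected part} $\dcp$, and $\G$ is \emph{doubly connected} if $\dcp=\G$. We write $L=|\G|$ and $V=|\dcp|$. For $w\ge1$ and $\mathcal A\subset\G$, the \emph{weighted length} of $\mathcal A$ is
\[
|\mathcal A|_w:=w\,|\mathcal A\setminus\dcp|+|\mathcal A\cap\dcp|.
\]
Thus $|\G|_w=w(L-V)+V$.

\subsection{The constants}
Set
\[
B(w):=\int_0^\infty\min\Big\{\frac{w}{1+m^2},\frac{4}{4+m^2}\Big\}\,dm .
\]
This function increases continuously and strictly from $B(1)=\pi/2$ to $B(4)=\pi$. For $\tau\in[0,\infty]$ let
\begin{equation}\label{eq:param}
w=\frac{1+4\tau^2}{1+\tau^2},\qquad \xi=\arctan\frac1{2\tau},\qquad \eta=2\arctan\tau,\qquad r=\frac{\eta}{\xi+\eta}.
\end{equation}
As $\tau$ increases, $w$ increases from $1$ to $4$, $r$ from $0$ to $1$, and $\xi+\eta$ from $\pi/2$ to $\pi$. We regard any one of $\tau,w,r$ as determining the others. The second term in the minimum is the smaller one exactly when $m<2\tau$, so
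\begin{equation}\label{eq:B}
B(w)=w\xi+\eta .
\end{equation}

Define $w_*$ by $B(w_*)=2\pi/3$, and let $r_*$ be the corresponding value of $r$. Numerically, $w_*=1.490\ldots$ and $r_*=0.4956\ldots$. The proofs use only that
\begin{equation}\label{eq:wstar}
w_*<3/2 .
\end{equation}
Indeed, at $w=3/2$ we have $\xi=\eta=\arccos\frac23$. This exceeds $4\pi/15$, because $\cos(4\pi/15)=0.669\ldots>\frac23$. Hence $B(3/2)>2\pi/3$.

\subsection{Examples of graphs}

\begin{definition}
A \emph{necklace} is a chain of pairs of parallel edges, the two edges of each pair having equal length; a loop is the simplest example. An \emph{arm} consists of an edge, the \emph{tail}, with a necklace attached by one of its two end vertices to one end of the tail. The other end of the tail is the \emph{root}.

A \emph{$(k,L,V)$-star} consists of $k$ arms glued at their roots, each with a tail of length $(L-V)/k$ and a necklace of total length $V/k$. The common root is its \emph{centre}. If all the necklaces are loops, we denote the star by $\Star_k(L,V)$.
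\end{definition}

\begin{lemma}\label{lem:star}
Let $k\ge2$ and $r=V/L$, and put $\kappa=k(\xi+\eta)/L$. Every $(k,L,V)$-star $\Star$ satisfies $\lambda_2(\Star)=\ldots=\lambda_k(\Star)=\kappa^2$, and $\kappa\,|\Star|_w=kB(w)$.
\end{lemma}

\begin{proof}
Each tail has length $\xi/\kappa$ and each necklace has length $\eta/\kappa$. On an arm, consider the continuous function which is a multiple of $\sin(\kappa\,\mathrm{dist}(\cdot,\text{root}))$ on the tail and a multiple of $\cos(\kappa\,\mathrm{dist}(\cdot,\text{far end}))$ on the necklace. It satisfies the Kirchhoff condition because $\cot\xi=2\tan(\eta/2)$. Being positive, it is the ground state of the arm with a Dirichlet root.

The $k$ ground states have disjoint supports, so $\lambda_k\le\kappa^2$. Imposing the single condition that functions vanish at the centre shows that $\lambda_2\ge\kappa^2$. The last claim is \eqref{eq:B}.
\end{proof}

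\section{Surgery on loaded graphs}\label{sec:tools}

By scaling, it suffices to count the eigenvalues below one fixed number $\omega^2$. We choose
\[
\omega:=\pi/6,\qquad T(\theta):=\omega\tan(\omega\theta),
\]
so that a quarter of a wavelength has length $3$. The function $T$ is odd and $6$-periodic. On $[0,3)$ it is increasing and convex, and hence superadditive.

\begin{definition}
A \emph{loaded graph} $\HH$ is a metric graph with finitely many \emph{loads}. Each load has a position $p_j\in\HH$ and a \emph{size} $c_j\in[0,3)$; positions may coincide. The associated form on $H^1(\HH)$ is
\[
q_\HH(f):=\int_\HH\big(f'^2-\omega^2f^2\big)-\sum_jT(c_j)f(p_j)^2 .
\]
The \emph{mass} and the \emph{cost} of $\HH$ are
\[
M(\HH):=|\HH|+\sum_jc_j,\qquad C(\HH):=|\HH|+\sum_jh(c_j),
\]
where $h(c):=\max\{c,2c-2\}$. We write $N(\HH)$ for the number of negative eigenvalues of $q_\HH$, and $\Nb(\HH)$ for the number of non-positive ones.
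\end{definition}

A load of size $c$ is what remains of a pendant edge of length $c$ after the form has been minimised over that edge. Note that $c\le h(c)\le c+1$ and $h(c)<4$, and that $h(3-\delta)=4-2\delta$ for $0<\delta\le1$. Our aim is to show that on a doubly connected graph each eigenvalue costs at least $4$.

We use the min-max principle in the following form. If $q_\HH(f)\ge q_{\HH'}(Rf)$ for a linear map $R$ and all $f$ in a subspace of codimension at most $n$, then
\begin{equation}\label{eq:minmax}
N(\HH)\le N(\HH')+n .
\end{equation}

A \emph{loaded edge} is an interval $e=[0,\ell]$ with loads, which may lie at its endpoints.

\begin{definition}\label{def:removable}
A loaded edge $e$ is \emph{removable} if there are an integer $n\ge0$ and sizes $\alpha,\beta\in[0,3)$ such that $4n+h(\alpha)+h(\beta)\le C(e)$ and
\[
q_e(f)\ge-T(\alpha)f(0)^2-T(\beta)f(\ell)^2
\]
on a subspace of $H^1(e)$ of codimension at most $n$.
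\end{definition}

Thus a removable edge of a graph can be deleted and replaced by two loads at its endpoints. This lowers $N$ by at most $n$ and lowers the cost by at least $4n$. Not every edge is removable, but two further operations deal with the exceptions.

\begin{theorem}\label{thm:tools}
Let $e=[0,\ell]$, $e_1$ and $e_2$ be loaded edges.
\begin{enumerate}
\item (Removing an edge) If $C(e)\le2$ or $C(e)\ge4$, then $e$ is removable.
\item (Grounding an endpoint) If $2<C(e)<4$ and $e$ is not removable, then there is $\beta\in[0,3)$ with $h(\beta)\le C(e)-\frac43$ such that
\[
q_e(f)\ge-T(\beta)f(\ell)^2\qquad\text{whenever } f(0)=0.
\]
The same holds with the endpoints interchanged.
\item (Merging parallel edges) Suppose that $C(e_1),C(e_2)\in(2,4)$. Then there is an edge $e_0$ without loads, of length at most $C(e_1)+C(e_2)$, with the following property. If $f_1\in H^1(e_1)$ and $f_2\in H^1(e_2)$ both have endpoint values $(s,t)$, then
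\[
q_{e_1}(f_1)+q_{e_2}(f_2)\ge q_{e_0}(f_0),
\]
where $f_0$ has endpoint values $(s,t)$ and depends linearly on them.
\end{enumerate}
\end{theorem}

\section{Proofs}\label{sec:proofs}

\subsection{Pr\"ufer angles}
Let $e=[0,\ell]$ be a loaded edge and $\theta_0\in[-3,3)$. We define an angle $\theta$ by running along $e$, starting from the value $\theta_0$. Between loads, $\theta$ increases with unit speed. At a load of size $c$ it jumps from $\theta_-$ to the value $\theta_+$ in the same interval $(6j-3,6j+3)$ for which
\[
T(\theta_+)=T(\theta_-)+T(c).
\]
Points at which $\theta\in3+6\mathbb Z$ are called \emph{nodes}, and there is no jump at a node. Loads at the same position are passed one after another. The final value $\theta_1$, taken after any loads at $\ell$, is a non-decreasing function of $\theta_0$.

Between loads and nodes, $u=T(\theta)$ satisfies $u'=\omega^2+u^2$, so that
\[
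f'^2-\omega^2f^2=(f'+uf)^2-(uf^2)'.
\]
If $f\in H^1(e)$ vanishes at a node $z$, then $f(x)^2=o(|x-z|)$, and hence $uf^2\to0$ at $z$. On integrating, the jumps of $u$ cancel the loads. Therefore
\begin{equation}\label{eq:picone}
q_e(f)\ge T(\theta_0)f(0)^2-T(\theta_1)f(\ell)^2\qquad\text{if $f$ vanishes at all nodes},
\end{equation}
where a term belonging to a node is read as zero.

Since $T$ is odd and superadditive, $T(\theta)+T(c)\le T(\theta+c)$ whenever $[\theta,\theta+c]$ lies in $(-3,0]$ or in $[0,3)$. By induction over the loads,
\begin{equation}\label{eq:mass}
\theta_1\le\theta_0+M(e)\qquad\text{if $[\theta_0,\theta_0+M(e)]$ lies in $[-3,0]$ or in $[0,3)$}.
\end{equation}

For the same reason, a jump is at most $c$ unless $\theta_-<6j<\theta_+$ for some $j$. In that case convexity gives $T(c)\ge2T\big((\theta_+-\theta_-)/2\big)$. The jump is then at most $g(c)$, where $g$ is defined by
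\[
2T\big(g(c)/2\big)=T(c),\qquad 0\le g(c)<6 .
\]
We have $g'(c)=4/(1+3\cos^2\omega c)$. Hence $g$ is convex, $g'\ge1$, and $g'>2$ on $[2,3)$. It follows that $\eps:=g-h$ is non-negative and non-decreasing. Moreover $g(0)=0$, $g(2)<3$ and $g(3-)=6$, so convexity yields $g\le\frac32h$ on both $[0,2]$ and $[2,3)$. That is,
\begin{equation}\label{eq:eps}
0\le\eps(c)\le h(c)/2 .
\end{equation}

Suppose that all loads have size at most $c$, and let $I\subset e$ be an interval with no node in its interior. At most one jump in $I$ crosses a multiple of $6$. Consequently
\begin{equation}\label{eq:cell}
\text{the increase of $\theta$ along $I$ is at most } C(I)+\eps(c).
\end{equation}

\begin{lemma}\label{lem:basic}
Let $e=[0,\ell]$ be a loaded edge whose loads have size at most $c$.
\begin{enumerate}
\item If $M(e)\le\alpha<3$, then $q_e(f)\ge-T(\alpha)f(\ell)^2$ for all $f$.
\item If $M(e)\le3$, then $q_e(f)\ge0$ whenever $f(0)=0$.
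\item If $M(e)\le6$, then $q_e\ge0$ on a subspace of codimension one.
\item If $C(e)+\eps(c)\le6$, and in particular if $C(e)\le4$, then $q_e(f)\ge0$ whenever $f(0)=f(\ell)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) follow from \eqref{eq:picone} and \eqref{eq:mass}, with $\theta_0=0$ and $\theta_0=-3$ respectively. For (3), choose a point $p$ such that both components of $e\setminus\{p\}$ have mass at most $3$. Impose $f(p)=0$ and apply (2) on each side. For (4), take $\theta_0=-3$. By \eqref{eq:cell} there is no node in $(0,\ell)$, so \eqref{eq:picone} applies.
\end{proof}

The choice $\theta_0=-3$ will be called the \emph{Dirichlet run} on $e$. Write its final value as $\theta_1=6n+\beta$ with $\beta\in[-3,3)$, and put $\beta^+=\max\{\beta,0\}$. There are $n$ nodes besides $0$, and by \eqref{eq:picone}
\begin{equation}\label{eq:run}
q_e(f)\ge-T(\beta^+)f(\ell)^2\qquad\text{if $f$ vanishes at $0$ and at these $n$ nodes}.
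\end{equation}
We define the \emph{surplus} of $e$ by
\[
A(e):=C(e)-4n-h(\beta^+).
\]
We call $e$ \emph{absorbed} if $n=0$ and $\beta\le0$. In this case $A(e)=C(e)$.

\begin{lemma}\label{lem:surplus}
Suppose that $h(c_j)\le P$ for all loads of $e$, where $0\le P<4$, and put $\sigma=2-P/2$.
\begin{enumerate}
\item If $\beta\le0$, then $A(e)\ge n\sigma$. If $\beta>0$, then $A(e)\ge(n+1)\sigma$. In particular, $A(e)\ge\sigma$ unless $e$ is absorbed.
\item If $n=0$ and $0<\beta\le2$, then $A(e)\ge1+\sigma$.
\item If $n=0$ and $\beta>2$, then $A(e)\ge4+2\sigma-C(e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:eps} and \eqref{eq:cell}, each of the $n$ open intervals between consecutive nodes costs at least $6-P/2=4+\sigma$. The interval after the last node costs at least $3+\beta-P/2=1+\sigma+\beta$. Since $h(\beta)\le\beta+1$, this gives (1).

If $n=0$, then $\beta\le C(e)-1-\sigma$. Parts (2) and (3) follow on inserting $h(\beta)=\beta$ and $h(\beta)=2\beta-2$, respectively.
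\end{proof}

\subsection{Proof of Theorem~\ref{thm:tools}}

\begin{proof}[Proof of (1)]
If $C(e)\le2$, apply Lemma~\ref{lem:basic}(1) with $\alpha=C(e)$, for which $h(\alpha)=C(e)$. So let $C(e)\ge4$.

\emph{Case 1: all loads have size at most $2$.} Then cost and mass coincide. Choose $p\in e$ with $M([0,p))\le3\le M([0,p])$, and impose $f(p)=0$. By Lemma~\ref{lem:basic}(2), the part $[0,p]$ contributes a non-negative amount to $q_e(f)$.

On $e_+=(p,\ell]$ take the Dirichlet run from $p$, with data $n,\beta$. Lemma~\ref{lem:surplus}(1) with $P=2$ gives $A(e_+)\ge\min\{C(e_+),1\}$. Hence
\[
C(e)-4n-h(\beta^+)=M([0,p])+A(e_+)\ge\min\{C(e),4\}=4 .
\]
By \eqref{eq:run}, $e$ is removable with $n+1$ constraints.

\emph{Case 2: the largest load has size $c=3-\delta$ with $0<\delta<1$.} Put $P=h(c)=4-2\delta$, so that $\sigma=\delta$. This load separates $e$ into two loaded edges $e_-$ and $e_+$, possibly of length zero. Neither includes the load itself, and we orient both away from it. Take the Dirichlet run on each. If $A(e_-)+A(e_+)\ge2\delta$, then $P+A(e_-)+A(e_+)\ge4$. This pays for the constraint that $f$ vanish at the load, and $e$ is removable by \eqref{eq:run}.

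Suppose instead that $A(e_-)+A(e_+)<2\delta$, and without loss of generality that $A(e_-)<\delta$. Then $e_-$ is absorbed. Writing $a:=C(e_-)$, we have
\[
a<\delta,\qquad A(e_+)<2\delta-a .
\]
Since $C(e_+)=C(e)-P-a\ge2\delta-a$, the edge $e_+$ is not absorbed. By Lemma~\ref{lem:surplus}(1), its data satisfy either $n=1$ and $\beta\le0$, or $n=0$ and $\beta>0$. In both cases $C(e_+)\le4+A(e_+)<6$.

We claim that $C(e_+)\ge4+a$. In the first case, $C(e_+)=4+A(e_+)\ge4+\delta$. In the second, Lemma~\ref{lem:surplus}(2) rules out $\beta\le2$, since $1+\delta>2\delta$. Lemma~\ref{lem:surplus}(3) then gives $2\delta-a>4+2\delta-C(e_+)$, as claimed.

By Lemma~\ref{lem:basic}(3), one constraint makes $q_{e_+}$ non-negative. The rest of $e$ consists of $e_-$ and the largest load, and has mass at most $\alpha:=c+a<3$. By Lemma~\ref{lem:basic}(1) it can be replaced by a load of size $\alpha$ at the corresponding endpoint of $e$. Finally,
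\[
4+h(\alpha)=4+P+2a\le C(e_+)+P+a=C(e),
\]
so $e$ is removable.
\end{proof}

\begin{proof}[Proof of (2)]
Take the Dirichlet run on $e$. Let $P$ be the largest of the numbers $h(c_j)$, with $P=0$ if there are no loads. Since $C(e)<4$, Lemma~\ref{lem:surplus}(1) gives $n=0$. If $A(e)\ge\frac43$, then \eqref{eq:run} is the assertion. We therefore assume $A(e)<\frac43$ and show that $e$ is removable.

The edge is not absorbed, because $C(e)>2$. If $0<\beta\le2$, then $A(e)\ge P-2$, while $A(e)\ge3-P/2$ by Lemma~\ref{lem:surplus}(2). Together these give $3A(e)\ge4$, a contradiction.

Hence $\beta>2$, and Lemma~\ref{lem:surplus}(3) gives $\frac43>A(e)>2\sigma=4-P$. So the largest load has size $c=3-\delta$ with $\delta<\frac23$, and $P=4-2\delta$. Let $a$ and $b$ be the masses of the parts of $e$ passed before and after this load. As $P+a+b\le C(e)<4$, we have
\begin{equation}\label{eq:ab}
a+b<2\delta<\tfrac43 .
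\end{equation}

By \eqref{eq:mass}, the angle just before the load is at most $a-3$. Let $\gamma$ be the angle just after it. Since $\beta>2$, monotonicity and \eqref{eq:mass} imply $\gamma^++b>2$. Thus $\gamma>2-b>0$. In particular the load is not at the node $0$, and
\[
0<T(\gamma)\le T(c)-T(3-a).
\]
It follows that $d:=a-\delta>0$; note that $3-a=c-d$. Now \eqref{eq:ab} gives $b<\delta$, and so $\gamma>\frac43>a$. It also gives
\[
\alpha:=c+d+b=3-(2\delta-a-b)<3 .
\]
By the convexity of $T$,
\[
T(c+d)-T(c)\ge T(c)-T(c-d)\ge T(\gamma)>T(a).
\]

Now run along $e$ again, this time from $\theta_0=0$. The angle is at most $a$ before the largest load. By the last inequality it is at most $c+d$ after that load, and by \eqref{eq:mass} it is at most $\alpha$ at the end. Hence $q_e(f)\ge-T(\alpha)f(\ell)^2$ for all $f$. Since
\[
h(\alpha)=4-2(2\delta-a-b)\le4-(2\delta-a-b)=P+a+b\le C(e),
\]
the edge is removable.
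\end{proof}

\begin{proof}[Proof of (3)]
Consider an edge of length $\Lambda\in(0,6)$ without loads. Among functions with endpoint values $(s,t)$, its form is minimised by the solution of $-f''=\omega^2f$, and the minimum is
\[
Q_\Lambda(s,t)=\tfrac12T\big(3-\tfrac\Lambda2\big)(s-t)^2-\tfrac12T\big(\tfrac\Lambda2\big)(s+t)^2 .
\]
Observe that $Q_{6-\Lambda}(s,-t)=-Q_\Lambda(s,t)$.

Choose $c\in(2,3)$ with $h(c)=\max\{C(e_1),C(e_2)\}$, and put $\Lambda=g(c)$. All loads of $e_1$ and $e_2$ have size at most $c$. We claim that
\begin{equation}\label{eq:dom}
q_{e_i}(f_i)\ge Q_\Lambda(s,t),\qquad i=1,2 .
\end{equation}
Close $e_i$ up to a loop by adding an edge of length $6-\Lambda$. On the new edge let $v$ be the minimiser with endpoint values $(s,-t)$. Then $|f_i|$ and $|v|$ define an $H^1$-function on the loop. It has a zero, because $f_i$ vanishes somewhere if $st\le0$, and $v$ does if $st>0$. Cutting the loop at this zero produces a loaded edge of cost at most $h(c)+6-g(c)=6-\eps(c)$. By Lemma~\ref{lem:basic}(4), $q_{e_i}(f_i)+Q_{6-\Lambda}(s,-t)\ge0$, which is \eqref{eq:dom}.

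Since $2T(\Lambda/2)=T(c)$ and $\Lambda/2\le c$, we have $2Q_\Lambda\ge Q_{2c}$. So we may take $e_0$ of length $2c$, with $f_0$ the minimiser. Finally, $2c=h(c)+2\le C(e_1)+C(e_2)$.
\end{proof}

\section{The building blocks}\label{sec:blocks}

\subsection{Doubly connected graphs}

\begin{proposition}\label{prop:block}
Every doubly connected loaded graph $\HH$ satisfies
\[
\Nb(\HH)\le\max\{1,C(\HH)/4\}.
\]
\end{proposition}

The proof is an induction, which starts from the loop.

\begin{lemma}\label{lem:loop}
If $\HH$ is a loaded loop with $N(\HH)\ge2$, then $C(\HH)\ge4N(\HH)$.
\end{lemma}

\begin{proof}
Suppose first that $N(\HH)=2$. The second eigenfunction of $q_\HH$ is orthogonal to the positive first one, so it has two disjoint nodal arcs. The form of its restriction to either arc is negative. By Lemma~\ref{lem:basic}(4), each arc costs more than $4$.

Now let $N(\HH)\ge3$. Let $c$ be the largest size of a load, adding a load of size $0$ if there is none. Put $P=h(c)$ and $\sigma=2-P/2$. Cut the loop at this load, and take the Dirichlet run on the resulting edge $e$, with the load omitted. By \eqref{eq:run}, $q_\HH\ge0$ on functions which vanish at the cut point and at the $n$ further nodes. Hence $N(\HH)\le n+1$, and so $n\ge2$. Lemma~\ref{lem:surplus}(1) now gives
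\[
C(\HH)=P+C(e)\ge P+4n+2\sigma=4(n+1)\ge4N(\HH).\qedhere
\]
\end{proof}

Let $X$ be a connected cubic multigraph without bridges; it then has no loops. For a set $S$ of vertices, let $\partial S$ be the set of edges with exactly one endpoint in $S$. Then $|\partial S|\ge2$ unless $S$ is empty or contains every vertex. We call an edge \emph{free} if it belongs to no $\partial S$ with $|\partial S|=2$. Deleting a free edge leaves a connected graph without bridges.

\begin{lemma}\label{lem:cubic}
The graph $X$ has at least three free edges, and at least one of the following holds.
\begin{enumerate}
\item There are two parallel free edges.
\item There are at least five free edges, and there is a vertex $u$, all of whose edges are free, such that $X-u$ is connected and has no bridges.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that no set $S$ has $|\partial S|=2$. Then every edge is free. If $X$ has two vertices, it has three parallel edges and (1) holds. Otherwise it has at least six edges, and we let $u$ be any vertex.

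Now suppose that such sets exist, and let $S$ be one which is minimal under inclusion. We claim that every edge with both endpoints in $S$ is free. Assume that such an edge lies in $\partial U$, where $|\partial U|=2$. By minimality, $|\partial(S\cap U)|\ge3$ and $|\partial(S\setminus U)|\ge3$. So at least two edges join $S\cap U$ to $S\setminus U$, and these make up all of $\partial U$. Therefore
\[
|\partial(U\setminus S)|+|\partial(U^c\setminus S)|=|\partial S|=2,
\]
and one of the sets $U\setminus S$ and $U^c\setminus S$ is empty. Thus $U$ or $U^c$ is a proper subset of $S$, contradicting minimality.

There are $(3|S|-2)/2$ edges inside $S$, so $|S|$ is even and there are at least two such edges. The complement of $S$ contains another minimal set, so $X$ has at least four free edges. If $|S|=2$, then (1) holds. Otherwise there are at least five edges inside $S$, and we let $u\in S$ be a vertex which meets neither edge of $\partial S$.

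It remains to check the assertion about $X-u$. Suppose its vertices split into two non-empty sets joined by at most one edge. One of these sets, say $U$, receives at most one edge from $u$. Then $|\partial U|\le2$ in $X$. This forces $|\partial U|=2$, and $\partial U$ contains an edge at $u$, contradicting the freeness of that edge.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:block}]
Dilating the graph by a factor $1+\epsilon$, with the sizes of the loads unchanged, strictly lowers the form of every non-zero function. It therefore suffices to prove the bound for $N$ in place of $\Nb$.

We may also assume that all degrees are at most three. Indeed, replace each vertex of degree $d\ge4$ by a short cycle with $d$ vertices, and attach one of the $d$ edge ends to each. Put the loads at the old vertex anywhere on this cycle. The graph remains doubly connected, and its cost grows by an arbitrarily small amount. Extending functions by constants shows that $N$ does not decrease.

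We use induction on the number of vertices of degree three. If there are none, Lemma~\ref{lem:loop} applies. Otherwise, suppress the vertices of degree two to obtain a cubic multigraph $X$, and assign each load at a vertex to one incident edge. Each step below produces a doubly connected loaded graph $\HH'$ with fewer vertices of degree three. We compare it with $\HH$ by \eqref{eq:minmax}.

\textbf{Step 1.} Suppose some free edge costs at most $2$. It is removable by Theorem~\ref{thm:tools}(1), necessarily with $n=0$. Removing it gives $N(\HH)\le N(\HH')$ and $C(\HH')\le C(\HH)$, and we are done. So we may assume that every free edge costs more than $2$.

\textbf{Step 2.} Suppose some free edge is removable. Removing it gives $N(\HH)\le N(\HH')+n$ and $C(\HH')\le C(\HH)-4n$. The graph $\HH'$ contains two other free edges of $X$, so $C(\HH')>4$. Hence
\[
N(\HH)\le C(\HH')/4+n\le C(\HH)/4 .
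\]
So we may assume that no free edge is removable. By Theorem~\ref{thm:tools}(1), every free edge then has cost in $(2,4)$.

\textbf{Step 3.} If there are two parallel free edges, merge them by Theorem~\ref{thm:tools}(3). Topologically this deletes one free edge. Again $N(\HH)\le N(\HH')$ and $C(\HH')\le C(\HH)$.

\textbf{Step 4.} Otherwise, let $u$ be the vertex of Lemma~\ref{lem:cubic}(2), and impose $f(u)=0$. By Theorem~\ref{thm:tools}(2), each of the three edges at $u$ can be replaced by a load at its other endpoint, with a saving in cost of at least $\frac43$. The resulting loaded graph $\HH'$ on $X-u$ satisfies $N(\HH)\le N(\HH')+1$ and $C(\HH')\le C(\HH)-4$. It contains two further free edges of $X$, so $C(\HH')>4$. We conclude as in Step~2.
\end{proof}

\subsection{Subgraphs with a Dirichlet boundary}

\begin{lemma}\label{lem:arm}
Let $\Omega\subsetneq\G$ be non-empty, open and connected, with $\lambda_1^D(\Omega)=\kappa^2$. Then
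\[
\kappa\,|\Omega|_w\ge B(w)\qquad\text{for all } w\in[1,4].
\]
If equality holds for some $w\in(1,4)$, then $\overline\Omega$ is an arm with root $\partial\Omega$, whose tail has length $\xi/\kappa$ and whose necklace has length $\eta/\kappa$.
\end{lemma}

\begin{proof}
By scaling, let $\kappa=1$. Let $\psi$ be the positive ground state, extended by zero. It is strictly concave along the edges in $\Omega$. So for all but finitely many $s\in(0,\max\psi)$, the set $\{\psi=s\}$ consists of $\nu(s)\ge1$ interior points of edges, at which $\psi'\ne0$. Put
\[
J(s)=\int_{\{\psi>s\}}\psi=\sum_{\psi=s}|\psi'|,\qquad \rho(s)=\sum_{\psi=s}\frac1{|\psi'|},\qquad m(s)=\frac{J(s)}s ,
\]
where the two expressions for $J$ agree by the eigenvalue equation.

The function $m$ is continuous and piecewise $C^1$, and decreases from $\infty$ to $0$. We have $J'=-s\rho$, and $\nu^2\le J\rho$ by the Cauchy--Schwarz inequality. Hence
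\[
-m'=\rho+\frac{m^2}{J}\le\rho\Big(1+\frac{m^2}{\nu^2}\Big).
\]
If $\nu(s)=1$, the single point of the level set disconnects $\G$. It therefore lies on a bridge and has weight $w$. If $\nu(s)\ge2$, we use that all weights are at least $1$. The coarea formula gives
\[
|\Omega|_w\ge\int_0^{\max\psi}\min\Big\{\frac w{1+m^2},\frac4{4+m^2}\Big\}(-m')\,ds=B(w).
\]

Suppose that equality holds with $1<w<4$, and define $s_0$ by $m(s_0)=2\tau$. Then $\nu=1$ for $s<s_0$. For $s>s_0$ we have $\nu=2$, both points lie in $\dcp$, and $|\psi'|=J/2$ at both.

Now $\psi$ has no local minimum in $\Omega$, and below the top level its slope does not tend to zero along any edge. By the Kirchhoff condition, $\{\psi\le s_0\}\cap\overline\Omega$ is thus a path, from whose end two increasing strands emerge. The function $\psi$ has the same profile on both strands, and they can meet only at equal levels. They do meet at the top level, since otherwise they would end in bridges. So they form a necklace. The lengths of the path and of the necklace are $\int_{2\tau}^\infty\frac{dm}{1+m^2}=\xi$ and $\int_0^{2\tau}\frac{4\,dm}{4+m^2}=\eta$.
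\end{proof}

\begin{corollary}\label{cor:gap}
For $w\in[1,4]$, every graph satisfies $\sqrt{\lambda_2(\G)}\,|\G|_w\ge2B(w)$. If equality holds for some $w\in(1,4)$, then $\G$ is a $(2,L,rL)$-star.
\end{corollary}

\begin{proof}
An eigenfunction of $\lambda_2(\G)$ has at least two nodal domains, each with $\lambda_1^D=\lambda_2(\G)$. Apply Lemma~\ref{lem:arm} to two of them. In the case of equality, their closures are arms which cover $\G$, and so they share their root.
\end{proof}

\section{Higher eigenvalues and the doubly connected part}\label{sec:main}

We can now state the main results. Throughout, $\G$ has total length $L$, and its doubly connected part has length $V$.

\begin{theorem}\label{thm:weighted}
For every graph $\G$, every $k\ge2$ and every $w\ge1$,
\begin{equation}\label{eq:weighted}
\sqrt{\lambda_k(\G)}\,\big(w(L-V)+V\big)\ge k\,\min\Big\{B(w),\frac{2\pi}3\Big\}.
\end{equation}
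For each $w$, the constant $\min\{B(w),2\pi/3\}$ is best possible.
\end{theorem}

Taking $w=w_*$ gives \eqref{eq:intro2}, and hence \eqref{eq:intro3}. Choosing $w$ according to the ratio $V/L$ gives the extension of the dumbbell theorem.

\begin{theorem}\label{thm:star}
Suppose that $k=2$, or that $k\ge3$ and $V\le r_*L$. Then
\[
\lambda_k(\G)\ge\lambda_k(\Star_k(L,V)).
\]
If $k=2$ and $0<V<L$, or if $k\ge3$ and $0<V<r_*L$, then equality holds if and only if $\G$ is a $(k,L,V)$-star.
\end{theorem}

For $0<V<L$, Lemma~\ref{lem:star} shows that the lower bound is $\kappa^2$, where $\kappa$ is the smallest positive solution of
\[
2\tan\Big(\frac{\kappa(L-V)}k\Big)\tan\Big(\frac{\kappa V}{2k}\Big)=1 .
\]

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
For $w\le w_*$, equality holds for $\Star_k(L,rL)$ by Lemma~\ref{lem:star}. For $w\ge w_*$, it holds for a loop with $k=3$. So the constant cannot be improved. The left-hand side of \eqref{eq:weighted} is non-decreasing in $w$, so it remains to prove the inequality for $1\le w\le w_*$.

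Put $\mu(\mathcal A):=\omega|\mathcal A|_w/B(w)$, and regard $\G$ as a loaded graph without loads. We show that every graph satisfies
\begin{equation}\label{eq:count}
\Nb(\G)\le\max\{1,\mu(\G)\}.
\end{equation}
This gives \eqref{eq:weighted} once $\G$ is scaled so that $\lambda_k(\G)=\omega^2$. We use induction on the integer part of $\mu(\G)$.

\textbf{Step 1.} Say that $\G$ \emph{splits} if it is the union of two closed connected subgraphs $\G_1$ and $\G_2$ which meet in one point and satisfy $\mu(\G_i)\ge1$. Every cycle then lies in one of the two subgraphs, so $\mu(\G_i)$ is the same whether computed in $\G$ or in $\G_i$. Cutting at the common point and applying the induction hypothesis, we get
\begin{equation}\label{eq:split}
\Nb(\G)\le\Nb(\G_1)+\Nb(\G_2)\le\mu(\G_1)+\mu(\G_2)=\mu(\G).
\end{equation}
From now on, assume that $\G$ does not split.

\textbf{Step 2.} Contract each connected component of $\dcp$ to a point. The result is a tree, which carries the image of the measure $\mu$. Let $z$ be a median of this measure, that is, a point such that no component of its complement carries more than half of the total. The preimage $\HH\subset\G$ of $z$ is a point or a doubly connected subgraph.

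Each component $\Omega_j$ of $\G\setminus\HH$ is attached to $\HH$ at a single point $p_j$, and $\mu(\Omega_j)\le\mu(\G)/2$. Since $\G$ does not split, $\mu(\Omega_j)<1$. By Lemma~\ref{lem:arm}, $\lambda_1^D(\Omega_j)>\omega^2$. If $\HH$ is a point, it follows that $\Nb(\G)\le1$. So assume that $\HH$ is doubly connected.

\textbf{Step 3.} Since $\lambda_1^D(\Omega_j)>\omega^2$, the form $q_{\overline\Omega_j}$ attains a minimum among functions with $f(p_j)=1$. Testing with a constant shows that the minimum is negative. We write it as $-T(c_j)$, with $0<c_j<3$, and place a load of size $c_j$ at $p_j$. Then $q_\G(f)\ge q_\HH(f|_\HH)$ for all $f$. Moreover $q_\G(f)>0$ if $f\neq0$ vanishes on $\HH$. By Proposition~\ref{prop:block},
\begin{equation}\label{eq:toblock}
\Nb(\G)\le\Nb(\HH)\le\max\{1,C(\HH)/4\}.
\end{equation}

\textbf{Step 4.} It remains to estimate the cost. Attach an edge of length $\delta_j=3-c_j$ to $\overline\Omega_j$ at $p_j$. Extend the minimiser to this edge by a multiple of $\sin(\omega x)$, where $x$ is the distance from its free end. The new edge contributes $\omega\cot(\omega\delta_j)=T(c_j)$ to the form, so the extended function has Rayleigh quotient $\omega^2$. Applying Lemma~\ref{lem:arm} to the enlarged graph with its free end deleted, first with weight $1$ and then with weight $w$, we obtain
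\[
|\Omega_j|+\delta_j\ge3,\qquad \mu(\Omega_j)+\frac{\omega w\delta_j}{B(w)}\ge1 .
\]
Now $3\le B(w)/\omega\le4$, and $w<\frac32$ by \eqref{eq:wstar}. Therefore
\[
4\mu(\Omega_j)\ge|\Omega_j|\ge c_j,\qquad 4\mu(\Omega_j)\ge4-2\delta_j=2c_j-2 .
\]
In other words, $h(c_j)\le4\mu(\Omega_j)$. Also $|\HH|\le4\mu(\HH)$, with strict inequality if $w<w_*$. Summing, we find
\begin{equation}\label{eq:cost}
C(\HH)\le4\mu(\G),\qquad\text{with strict inequality if } w<w_* .
\end{equation}
Together with \eqref{eq:toblock}, this proves \eqref{eq:count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:star}]
Choose the parameters \eqref{eq:param} so that $r=V/L$. By Lemma~\ref{lem:star}, the claimed inequality reads $\sqrt{\lambda_k(\G)}\,|\G|_w\ge kB(w)$, and every $(k,L,V)$-star gives equality. For $k=2$ the theorem is therefore Corollary~\ref{cor:gap}. For $k\ge3$ we have $w\le w_*$, and the inequality is Theorem~\ref{thm:weighted}.

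For the case of equality, let $1<w<w_*$ and scale so that $\lambda_k(\G)=\omega^2$. Call an arm \emph{critical} if its tail has length $\xi/\omega$ and its necklace has length $\eta/\omega$. It suffices to prove the following claim by induction on $k$:
\begin{quote}
If $\Nb(\G)=\mu(\G)=k\ge2$, then $\G$ consists of $k$ critical arms glued at their roots.
\end{quote}
For $k=2$ this follows from Corollary~\ref{cor:gap}, so let $k\ge3$.

By Steps 2--4 above and the strict inequality in \eqref{eq:cost}, the graph $\G$ must split, say at a point $p$. Equality holds throughout \eqref{eq:split}, so $\Nb(\G_i)=\mu(\G_i)=:k_i$ with $k_1+k_2=k$. We may assume that $k_1\ge2$. By induction, $\G_1$ is a star of critical arms. Let $\psi_1,\ldots,\psi_{k_1}$ be the ground states of these arms, normalised to have slope $1$ at the root.

Let $W\subset H^1(\G)$ be a $k$-dimensional subspace on which $q_\G\le0$. As a subspace of $H^1(\G_1)\oplus H^1(\G_2)$, it has the largest possible dimension on which $q_{\G_1}\oplus q_{\G_2}\le0$. It therefore contains the kernel of this form. In particular it contains each eigenfunction $\psi_i-\psi_j$ of $\G_1$, extended by zero to $\G_2$. By continuity on $\G$, all these functions vanish at $p$. Their only common zero in $\G_1$ is the centre, so $p$ is the centre of $\G_1$. If $k_2\ge2$, the same argument applies to $\G_2$, and the claim follows.

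Finally, let $k_2=1$. If some component of $\G_2\setminus\{p\}$ has $\lambda_1^D\le\omega^2$, then Lemma~\ref{lem:arm} and $\mu(\G_2)=1$ show that $\G_2$ is a critical arm with root $p$, as required. Suppose there is no such component. Then $q_\G(f)\ge0$ whenever $f(p)=0$, with equality only on the span of the $\psi_i$. Since $\dim W=k_1+1$, the space $W$ contains this span, as well as a function $f$ with $f(p)=1$. Integration by parts gives
\[
q_\G(f+s\psi_1)=q_\G(f)-2s,\qquad s\in\mathbb R .
\]
This is positive for suitable $s$, contradicting $q_\G\le0$ on $W$.
\end{proof}

\begin{remark}\label{rem:fail}
For each $k\ge3$, the inequality of Theorem~\ref{thm:star} fails when $V$ is close to $L$. The graph made of $k-1$ parallel edges of equal length and total length $V$ has $\lambda_k=\pi^2(k-1)^2/V^2$. Attaching a pendant edge of length $L-V$ does not increase this eigenvalue. On the other hand, $\lambda_k(\Star_k(L,V))\to\pi^2k^2/L^2$ as $V\to L$.
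\end{remark}

We close with a consequence for combinatorial graphs.

\begin{corollary}
Let $\mathsf G$ be a connected simple graph without bridges, with $n\geq3$ vertices and $E$ edges. Let $0=\nu_1<\nu_2\le\ldots\le\nu_n$ be the eigenvalues of its normalised Laplacian. Then
\[
\nu_k\ge1-\cos\frac{2\pi k}{3E},\qquad 2\le k\le n .
\]
Equality holds for $k=3$ on every cycle.
\end{corollary}

\begin{proof}
Let $\G$ be the metric graph obtained by giving every edge length one. By von Below's theorem \cite{vB}, the map $\lambda\mapsto1-\cos\sqrt\lambda$ sends the eigenvalues of $\G$ in $[0,\pi^2)$ onto the $\nu_j$ in $[0,2)$, preserving multiplicities. If $\nu_k<2$, the bound thus follows from \eqref{eq:intro3}, and if $\nu_k=2$ it is trivial. On a cycle, $\nu_3=1-\cos(2\pi/E)$.
\end{proof}

\end{document}
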